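# A short proof that the susceptibility function has a strong natural boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baladi, Marmi and Sauzin proved that the susceptibility function of a mixing piecewise expanding unimodal map with dense postcritical orbit has the unit circle as a strong natural boundary. We give a short real-variable proof. It uses no analytic continuation, Hardy spaces or spectral gap estimates. Along the way we prove the Breuer–Simon criterion, which the original proof quotes.

## 1. The theorem and earlier work

### Setting

Let $f$ be a continuous map of a compact interval into itself that sends both endpoints to the left endpoint. Suppose that $f$ is $C^2$ on each of the two closed subintervals cut out by an interior point $c$, with $f'\ge\lambda>1$ on the left one and $f'\le-\lambda$ on the right one. Put $c_k=f^k(c)$.

As in [BMS], assume that $f$ is topologically mixing on the forward-invariant interval $K=[c_2,c_1]$. This means that for any nondegenerate intervals $V,V'\subset K$, the set $f^n(V)$ meets $V'$ for all large $n$.

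Let $\mu=\rho\,dx$ be the unique absolutely continuous invariant probability measure. We use two textbook facts about it. Both belong to the standing background of [BMS, §1.1].

* **(F1)** The density $\rho$ has bounded variation and vanishes outside $K$ [LY].
* **(F2)** The measure $\mu$ is mixing [B1, Prop. 3.6]. That is, $\int(\varphi\circ f^k)\,v\,d\mu\to\int\varphi\,d\mu\int v\,d\mu$ for all $\varphi\in L^\infty(\mu)$ and $v\in L^1(\mu)$.

If $u$ has bounded variation on $K$, let $Du$ be the distributional derivative of its extension by zero to $\mathbb R$. This is a finite measure on $K$, and
$$\int_K\psi'u\,dx=-\int\psi\,Du\qquad\text{for every Lipschitz }\psi. \tag{1}$$

For a perturbation $X\in C^1(K)$ and a continuous observable $\varphi:K\to\mathbb C$, put
$$\sigma_\varphi(z)=\sum_{k\ge0}\varphi(c_{k+1})z^k,\qquad 
\Psi_\varphi(z)=\sum_{k\ge0}b_kz^k,\qquad b_k=-\int(\varphi\circ f^k)\,D(X\rho).$$
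For $\varphi\in C^1$, (1) gives $b_k=\int X\,(\varphi\circ f^k)'\,d\mu$. So $\Psi_\varphi$ is Ruelle's susceptibility function, extended to continuous $\varphi$ by integration by parts, as in [BMS]. Both series have bounded coefficients.

A function $g$ holomorphic in the unit disc has a *strong natural boundary* on the unit circle if
$$\sup_{0<r<1}\int_J|g(re^{it})|\,dt=\infty\qquad\text{for every nonempty open interval }J.$$

**Theorem** ([BMS, Theorem 1]). *Suppose that $\{c_k\}_{k\ge1}$ is dense in $K$ and that $\varphi$ is continuous and nonconstant on $K$. Then the unit circle is a strong natural boundary for $\sigma_\varphi$. It is also one for $\Psi_\varphi$, unless $X\equiv0$ on $K$.*

The exception is left tacit in the statement in [BMS]. It is necessary, because $\Psi_\varphi\equiv0$ in that case. The additional assumptions made there ($f$ piecewise $C^3$, $X\in C^2$, $\int\varphi\,d\mu=0$) are not needed here.

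### The known proof

The only proof I know of is that of [BMS]. Later accounts [ST, B3] also rely on the work of Breuer and Simon. That proof has three ingredients.

1. **The Breuer–Simon criterion** [BrS, Theorem 3.1], which builds on Agmon [A]. Its proof uses M. Riesz's lemma and Vitali's theorem to continue limits of shifted series analytically. To reach *strong* natural boundaries, it then uses Hardy (Smirnov) spaces on sectors, the jump formula for Cauchy integrals, and a Painlevé-type theorem.
2. **Two orbits that merge**, obtained from a covering theorem for piecewise monotone maps.
3. **A decomposition** $\Psi_\varphi=\mathcal U\sigma_\varphi+\mathcal V_\varphi+\Psi^{hol}_\varphi$, with $\mathcal U,\mathcal V_\varphi,\Psi_\varphi^{hol}$ holomorphic across the circle. It rests on the spectral gap of the transfer operator, on a resummation [BaS, Prop. 4.6], and on a regularity theorem for the continuous part of $\rho$, proved by third-order distortion estimates [B2, Prop. 3.3]. One also needs the jump of $\rho$ at $c_1$ to be nonzero, which follows from a positive lower bound for $\rho$ [Ko].

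### What is new

The contribution is the proof, which quotes none of these results.

* The criterion is proved in one stage, by testing the coefficients against powers of one Möbius function (§2).
* The intermediate value theorem replaces the covering theorem (§3).
* The decomposition is dropped. The hypothesis of the criterion passes directly from the coefficients of $\sigma_\varphi$ to those of $\Psi_\varphi$. This requires only the singular part of $D\rho$, which a contraction argument identifies (§4).

The only results taken from ergodic theory are (F1) and (F2). The first is needed to define $\Psi_\varphi$, and the second is used once, to discard a remainder. Neither is used for $\sigma_\varphi$.

Several ideas are borrowed. The use of merging orbits is from [BMS], and formula (5) is due to Baladi [B2]. Testing against functions that equal $1$ at the origin and are small on an arc goes back to Szegő [Sz]. The combination with a smooth cutoff follows the prediction lemma of Borichev, Sodin and Weiss [BSW]. Helson [H] used measures on the circle in theorems of Szegő type. Lemma 1 is Rajchman's theorem [R] (see also [Ly]), with its standard proof.

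## 2. The criterion

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For a finite complex measure $\nu$ on $\mathbb T$, put $\hat\nu(k)=\int e^{-ikt}\,d\nu(t)$. Norms of measures are total variation norms.

**Lemma 1** (Rajchman). *If $\hat\nu(k)\to0$ as $k\to-\infty$, then $\hat\nu(k)\to0$ as $k\to+\infty$.*

*Proof.* The conjugate measure can be written $\bar\nu=u\nu$ with $|u|=1$. Given $\varepsilon>0$, approximate $u$ in $L^1(|\nu|)$ by a trigonometric polynomial $P$, so that $\|\bar\nu-P\nu\|<\varepsilon$. The sequence $\widehat{P\nu}$ is a finite linear combination of translates of $\hat\nu$, so it tends to $0$ at $-\infty$. Hence
$$\limsup_{k\to+\infty}|\hat\nu(k)|=\limsup_{k\to+\infty}|\hat{\bar\nu}(-k)|\le\varepsilon.\qquad\blacksquare$$

Call a bounded sequence $(a_k)_{k\ge0}$ *merging* if there are integers $k_j,l_j\to+\infty$ and a number $\Delta\ne0$ such that
$$\lim_{j\to\infty}\,(a_{k_j+n}-a_{l_j+n})=\begin{cases}\Delta,&n=0,\\0,&n\ge1.\end{cases}\tag{2}$$

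**Proposition 2** (the Breuer–Simon criterion). *If $(a_k)$ is merging, then $g(z)=\sum_{k\ge0}a_kz^k$ has a strong natural boundary on the unit circle.*

*Proof.* Normalise so that $|a_k|\le1$, and put $a_k=0$ for $k<0$. Expand each smooth function on $\mathbb T$ as $h(t)=\sum_{n\in\mathbb Z}h_ne^{-int}$, and set
$$A_k(h)=\sum_{n\in\mathbb Z}h_na_{k+n}\qquad(k\in\mathbb Z).$$
Since $|h_n|\le\|h''\|_\infty/n^2$ for $n\neq0$,
$$|A_k(h)|\le\sum_n|h_n|\le\|h\|_\infty+4\|h''\|_\infty. \tag{3}$$
Suppose, for a contradiction, that $\sup_r\int_J|g(re^{it})|\,dt<\infty$ for some $J=(\theta-2\varepsilon,\theta+2\varepsilon)$ with $0<\varepsilon<1$.

*Step 1. If $h$ is smooth and vanishes outside $J$, then $A_k(h)\to0$ as $k\to+\infty$.*

The measures $h(t)g(re^{it})\,dt/2\pi$ are bounded in norm, so they have a weak-$*$ limit $\nu$ along some sequence $r\to1$. Their $k$-th Fourier coefficients are $\sum_{n\ge-k}h_na_{k+n}r^{k+n}$, so $\hat\nu(k)=A_k(h)$. As $k\to-\infty$,
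$$|A_k(h)|\le\sum_{n\ge-k}|h_n|\to0.$$
Lemma 1 gives the claim.

*Step 2. A test function that is small away from $\theta$.*

Choose $\cos\varepsilon<\alpha<\beta<1$ and put
$$q(t)=\frac{1-\alpha e^{-i(t-\theta)}}{1-\beta e^{-i(t-\theta)}}.$$
We have
$$|1-\beta e^{-i\tau}|^2-|1-\alpha e^{-i\tau}|^2=(\beta-\alpha)(\alpha+\beta-2\cos\tau),$$
which is positive for $\varepsilon\le|\tau|\le\pi$. So there is $\kappa\in(0,1)$ with $|q|\le\kappa$ on the closed arc $\varepsilon\le|t-\theta|\le\pi$.

Take a smooth $\chi$ on $\mathbb T$ that vanishes outside $J$ and equals $1$ for $|t-\theta|\le\varepsilon$. Then $(1-\chi)q^m$ and its second derivative are uniformly $O(m^2\kappa^m)$. By (3), there is a constant $C$ such that
$$|A_k((1-\chi)q^m)|\le Cm^2\kappa^m\qquad\text{for all }k\in\mathbb Z,\ m\ge1.$$

*Step 3. Conclusion.*

Fix $m$. By Step 1, $A_k(\chi q^m)\to0$ as $k\to+\infty$. Adding the bound of Step 2 gives
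$$\limsup_{k\to+\infty}|A_k(q^m)|\le Cm^2\kappa^m.$$
The function $h=q^m$ has $h_0=1$ and $h_n=0$ for $n<0$. So (2) and dominated convergence give
$$|\Delta|=\lim_{j\to\infty}|A_{k_j}(q^m)-A_{l_j}(q^m)|\le2Cm^2\kappa^m.$$
Letting $m\to\infty$ gives $\Delta=0$, a contradiction. $\blacksquare$

*Remark.* Replacing $q$ by $\bar q$ proves the same result with $n\le-1$ in place of $n\ge1$ in (2). Up to a shift of indices, these two cases make up all of [BrS, Theorem 3.1].

## 3. Proof of the theorem for $\sigma_\varphi$

The point $c$ is interior to $K$. Otherwise $f$ would be monotone on $K$, and $f(K)\subset K$ would have length at least $\lambda|K|$.

Let $V\subset K$ be a nondegenerate interval. By topological mixing, the interval $f^n(V)$ meets both $(c_2,c)$ and $(c,c_1)$ for all large $n$. Hence
$$c\in f^n(V)\qquad\text{for all large }n. \tag{4}$$

Since $\varphi$ is continuous and nonconstant, there are nondegenerate intervals $V,V'\subset K$ with $\varphi(V)\cap\varphi(V')=\emptyset$. By (4), there are $x_0\in V$, $y_0\in V'$ and $N$ with $f^N(x_0)=f^N(y_0)=c$.

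The values $\varphi(f^nx_0)$ and $\varphi(f^ny_0)$ differ for $n=0$ and agree for $n\ge N$. Let $x,y$ be the iterates of $x_0,y_0$ at the last time these values differ. Then
$$\varphi(x)\ne\varphi(y),\qquad\varphi(f^nx)=\varphi(f^ny)\quad\text{for all }n\ge1.$$

The postcritical orbit is dense and $K$ has no isolated points, so there are $k_j,l_j\to\infty$ with $c_{k_j+1}\to x$ and $c_{l_j+1}\to y$. By continuity, the sequence
$$a_k=\varphi(c_{k+1})$$
satisfies (2) with $\Delta=\varphi(x)-\varphi(y)$. Proposition 2 applies. $\blacksquare$

## 4. Proof of the theorem for $\Psi_\varphi$

Write the Lebesgue decomposition of $D\rho$ as $D\rho=\rho'\,dx+\eta$, where $\rho'$ is the almost everywhere derivative and $\eta$ is singular. The postcritical orbit is infinite, so $c_k\ne c$ for all $k\ge1$.

**Lemma 3.** *There is a number $s\ne0$ such that*
$$\eta=s\sum_{m\ge0}\frac{\delta_{c_{m+1}}}{(f^m)'(c_1)}. \tag{5}$$

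*Proof.* Put $\gamma=1/f'$ on $K\setminus\{c\}$ and $\gamma(c)=0$. For $\psi\in C^1$, invariance of $\mu$ gives
$$\int_K\psi'\rho\,dx=\int_K(\psi'\circ f)\,\rho\,dx=\int_K(\psi\circ f)'\,\gamma\rho\,dx.$$
By (1), this says that $D\rho=f_*D(\gamma\rho)$, where $f_*$ is the push-forward of measures. The product rule gives
$$D(\gamma\rho)=\gamma\,D\rho+\gamma'\rho\,dx+s\,\delta_c,\qquad 
s=\frac{\rho(c+)}{f'(c+)}-\frac{\rho(c-)}{f'(c-)}.$$
Both branches of $f$ are bi-Lipschitz, so $f_*$ preserves both absolute continuity and singularity. Taking singular parts, we obtain
$$\eta=s\,\delta_{c_1}+T\eta,\qquad\text{where }T\nu=f_*(\gamma\nu).$$
Since $\|T\|\le1/\lambda<1$, it follows that $\eta=s\sum_{m\ge0}T^m\delta_{c_1}$. This is (5), because $T\delta_x=\gamma(x)\delta_{f(x)}$.

Suppose that $s=0$. Then $\eta=0$, so $\rho$ may be taken continuous. Since $f'(c+)$ and $f'(c-)$ have opposite signs, the formula for $s$ gives $\rho(c)=0$.

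Let $x\in K$ satisfy $f^n(x)=c$ for some $n$, and let $V\subset K$ be an interval containing $x$. As $V$ shrinks to $x$, invariance gives
$$\mu(V)\le\mu(f^nV)\le\|f'\|_\infty^n\,|V|\,\sup_{f^nV}\rho=o(|V|).$$
So $\rho(x)=0$. Such points $x$ are dense in $K$ by (4). Hence $\rho\equiv0$, which is absurd. $\blacksquare$

Now assume $X\not\equiv0$ on $K$, and keep $a_k,k_j,l_j,\Delta$ from §3. We have
$$D(X\rho)=X\eta+(X'\rho+X\rho')\,dx.$$
Because $\rho\ge0$, its derivative vanishes at every zero of $\rho$ where it exists. The last term can therefore be written as $v\,d\mu$ with $v\in L^1(\mu)$. By Lemma 3,
$$b_k=\sum_{m\ge0}w_m\,a_{k+m}+e_k,\tag{6}$$
where
$$w_m=-\frac{s\,X(c_{m+1})}{(f^m)'(c_1)},\qquad e_k=-\int(\varphi\circ f^k)\,v\,d\mu.$$

The sequence $(e_k)$ converges, by (F2). The $w_m$ are $O(\lambda^{-m})$, hence summable. They are not all zero, because $s\ne0$ and the continuous function $X$ cannot vanish on the whole dense set $\{c_{m+1}\}$.

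Let $p$ be the least index with $w_p\ne0$. For $k\ge p$, (6) reads
$$b_{k-p}=w_pa_k+w_{p+1}a_{k+1}+w_{p+2}a_{k+2}+\dots+e_{k-p}.$$
Evaluate this at $k=k_j+n$ and at $k=l_j+n$, and subtract. The difference of the $e$-terms tends to $0$. So (2) and dominated convergence give
$$\lim_{j\to\infty}\,(b_{k_j-p+n}-b_{l_j-p+n})=\begin{cases}w_p\Delta,&n=0,\\0,&n\ge1.\end{cases}$$
Since $w_p\Delta\neq0$, the sequence $(b_k)$ is merging. By Proposition 2, $\Psi_\varphi$ has a strong natural boundary on the unit circle. This completes the proof of the theorem. $\blacksquare$
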